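\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,booktabs,longtable}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\En}{\mathbb E^n}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gap}{\operatorname{gap}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\title{Avoiding twenty-term progressions in Euclidean Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\ell_m$ be the $m$-term arithmetic progression with common difference
one. Leung and Yip recently proved that $\En\not\to(\ell_3,\alpha\ell_{22})$
for every $\alpha>0$. We prove $\En\not\to(\ell_3,\alpha\ell_{20})$ for every
$\alpha\ge1$, and in fact for all $\alpha>0$ apart from $33$ explicit values.
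If $\alpha^2=a/b$ in lowest terms, then $18$ terms suffice whenever $a\ge11$
or $b\ge220$. At the exceptional value $\alpha=1/2$, we show that $22$ is
optimal for the class of colorings in question. We also prove that a bound
independent of $\alpha$ persists when $\ell_3$ is replaced by any non-spherical
set, and that it depends only on the dimension of that set. All the proofs can
be checked by hand.
\end{abstract}
\maketitle

\section{Introduction}

For finite configurations $K_1$ and $K_2$, the notation $\En\not\to(K_1,K_2)$
means that $n$-dimensional Euclidean space can be colored red and blue with no
red congruent copy of $K_1$ and no blue congruent copy of $K_2$. If no such
coloring exists, we write $\En\to(K_1,K_2)$. Let
$\ell_m=\{0,1,\ldots,m-1\}\subset\R$, and let $\alpha\ell_m$ be its dilate by
$\alpha>0$. Throughout, $|z|$ is the Euclidean norm and $\|t\|$ is the distance
from $t\in\R$ to the nearest integer.

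Questions of this kind go back to Erd\H{o}s, Graham, Montgomery, Rothschild,
Spencer, and Straus~\cite{EGMRSS}. For red three-term progressions, the positive
results include $\mathbb E^2\to(\ell_3,\ell_3)$, by Currier, Moore, and
Yip~\cite{CMYPlane}, and $\mathbb E^7\to(\ell_3,\ell_6)$, by Hoff, Hu, and
Liu~\cite{HHL}.

The negative results valid in all dimensions come from colorings that depend
only on $|z|$, a device introduced in~\cite{EGMRSS}. Conlon and Wu~\cite{CW}
proved $\En\not\to(\ell_3,\ell_m)$ with $m=10^{50}$. This was lowered to $1177$
by F\"uhrer and T\'oth~\cite{FT} and to $20$ by Currier, Moore, and
Yip~\cite{CMY}. Answering a question from~\cite{FT}, the latter authors also
proved $\En\not\to(\ell_3,\alpha\ell_{6889})$ for all $\alpha>0$. Conlon and
F\"uhrer~\cite{CF} showed that every finite non-spherical set $X$ satisfies
$\En\not\to(X,\ell_m)$ for some $m$ depending on $X$.

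The best bounds for general $\alpha$ are due to Leung and Yip~\cite{LY}, who
proved with the help of a computer that
\begin{equation}\label{eq:22}
 \En\not\to(\ell_3,\alpha\ell_{22})\qquad\text{for all }\alpha>0.
\end{equation}
They replaced $22$ by $21$ for
$\alpha^2\notin\{\frac14,\frac19,\frac2{15},\frac34\}$. They replaced it by $17$
when $\alpha^2$ is irrational, when $\alpha^2=a/b$ in lowest terms with
$a+b/50\ge37$, and when $\frac7{152}\le\alpha^2\le\frac{179}{3600}$. Roughly
twenty thousand values of $\alpha$ fall outside these three cases. Their method
is to bound the largest circular gap in a quadratic sequence.

We work with the same gaps, but bound them by short explicit chains of terms.
This treats long intervals of leading coefficients at once, and it extends the
$20$-term bound of~\cite{CMY} from $\alpha=1$ to all but $33$ ratios.

\begin{theorem}\label{thm:main}
Let $\mathcal E$ consist of the fractions $\frac34$, $\frac3{41}$,
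$\frac4{17}$, the fractions $2/b$ with $b\in\{9,11,13,15,17,21,23,67\}$, and the
fractions $1/b$ with
\[
 b\in\{2,4,5,6,7,9,10,12,13,34,35,37,38,40,41,42,43,44,49,50,51,52\}.
\]
If $\alpha>0$ and $\alpha^2\notin\mathcal E$, then for every $n$,
\[
 \En\not\to(\ell_3,\alpha\ell_{20}).
\]
In particular, this holds for all $\alpha\ge1$ and all $\alpha\le1/8$.
\end{theorem}

Most ratios admit a shorter blue progression.

\begin{theorem}\label{thm:short}
Let $\alpha^2=a/b$ in lowest terms. Then $\En\not\to(\ell_3,\alpha\ell_M)$ for
every $n$ in each of the following cases:
\begin{enumerate}
\item $M=17$, and $a\ge21$ or $b\ge620$;
\item $M=18$, and $a\ge11$ or $b\ge220$;
\item $M=19$ and $b\ge140$.
\end{enumerate}
\end{theorem}

We do not improve the bounds of~\cite{LY} for $\alpha^2\in\mathcal E$, so the
constant in \eqref{eq:22} is not lowered for all $\alpha$ simultaneously. The
next result shows that this cannot be done with the present colorings. An
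\emph{arc coloring} is one in which $z$ is red exactly when $\theta|z|^2$ lies,
modulo $1$, in a fixed arc of $\R/\Z$, where $\theta>0$. After rescaling, every
coloring in~\cite{LY} has this form.

\begin{theorem}\label{thm:sharp}
For $n\ge2$, every arc coloring of $\En$ contains a red copy of $\ell_3$ or a
blue copy of $\frac12\ell_{21}$. Hence $22$ is the least constant for which
\eqref{eq:22} can be proved by arc colorings.
\end{theorem}

Finally, the uniformity in \eqref{eq:22} is not special to $\ell_3$. At the cost
of a much larger constant, it holds for all non-spherical sets. This removes
the dependence on the shape and size of $X$ from the theorem of Conlon and
F\"uhrer.

\begin{theorem}\label{thm:general}
Let $d\ge1$ and $m=(2d+4)^{6d+12}$. For every finite set $X\subset\mathbb E^d$
that does not lie on a sphere, every $\alpha>0$, and every $n$,
\[
 \En\not\to(X,\alpha\ell_m).
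\]
\end{theorem}

Section~\ref{sec:framework} contains the coloring criterion and the gap
estimates, and Section~\ref{sec:results} deduces the four theorems. Two tables
on which the proofs rely are given in Section~\ref{sec:verification}, with the
rules for checking them.

\section{A general framework}\label{sec:framework}

\subsection{The arc-coloring criterion}

This subsection restates the criterion of \cite[Section~2]{LY} for arcs of
arbitrary real length. If $z_k=z_0+kv$ and $|v|=\rho$, then
\begin{equation}\label{eq:quadratic}
 \theta|z_k|^2=\theta\rho^2k^2+\beta k+\gamma
\end{equation}
for some real $\beta,\gamma$. When $n\ge2$, every $\beta$ occurs together with
every residue $\gamma$ modulo $1$: take
$z_k=(\rho k+\beta/(2\theta\rho),h,0,\ldots,0)$ for a suitable $h$.

For a finite nonempty subset $A$ of a circle, let $\gap(A)$ be the greatest
length of an open arc missing $A$. Put
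\[
 g_M(y)=\sup_{\beta\in\R}\,\gap\{\tfrac12yk^2+\beta k \bmod 1:0\le k<M\}.
\]
The function $G_{p,M}(u)$ of~\cite{LY} equals $p\,g_M(2u/p)$. Any $M$
consecutive integers $k$ may be used in the definition. The function $g_M$ is
even, and it has period $1$ because $k^2\equiv k\pmod2$.

\begin{lemma}\label{lem:criterion}
Suppose that $g_M(y)\le w\le1/4$. Then $\En\not\to(\ell_3,\alpha\ell_M)$ for
every $n$ if $\alpha^2=a/b$ in lowest terms and
\begin{equation}\label{eq:match}
 \Bigl\|by+\frac a2\Bigr\|\le a\Bigl(\frac12-2w\Bigr).
\end{equation}
The same conclusion holds if $\alpha^2$ is irrational and $w<1/4$.
\end{lemma}

\begin{proof}
We claim that, after adding an integer to $y$, the number $x=y/\alpha^2$ is
positive and lies in $[2w,1-2w]$ modulo $1$. In the irrational case this follows
from the density of the positive multiples of $\alpha^{-2}$ modulo $1$. In the
rational case, \eqref{eq:match} gives $x\in[2w,1-2w]$ with $ax-by\in\Z$. Since
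$\gcd(a,b)=1$, we can add integers to $x$ and $y$ so that $ax=by>0$.

Color $z$ red if $\frac x2|z|^2\in[0,w)$ modulo $1$, and blue otherwise. By
\eqref{eq:quadratic}, the values of $\frac x2|z|^2$ on a copy of $\ell_3$ have
second difference $x$. Three numbers in $[0,w)$ have second difference in
$(-2w,2w)$, so no such copy is red. On a copy of $\alpha\ell_M$ the values are
$\frac12yk^2+\beta k+\gamma$. Their gaps are at most $w$, so one of them lies in
$[0,w)$ modulo $1$.
\end{proof}

\subsection{Chains}

To bound $g_M(2u/p)$ we rescale and consider $M$ consecutive terms of
$X_k=uk^2+\beta k$ modulo $p$. We call the set of their indices the
\emph{window}, and the differences $X_{k+1}-X_k$ within it the \emph{steps}. The
$M-1$ steps form an arithmetic progression with difference $2u$. Their mean
modulo $p$ therefore determines the terms up to translation. Reversing the
order of the terms changes the sign of this mean.

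An \emph{$s$-chain} is a list of real numbers $z_0,\ldots,z_r$, each congruent
modulo $p$ to one of the terms, such that $z_r=z_0+p$ and $z_{i+1}-z_i\le s$ for
all $i$. Negative increments are allowed.

\begin{lemma}\label{lem:chain}
If there is an $s$-chain, then every gap between the terms has length at most $s$.
\end{lemma}

\begin{proof}
Let $t\in[z_0,z_0+p)$. The first $z_i$ exceeding $t$ lies in $(t,t+s]$. Thus every
open arc of length greater than $s$ contains a term.
\end{proof}

\subsection{Bounds for the gap function}

Our main estimate covers whole intervals of leading coefficients.

\begin{lemma}\label{lem:range}
We have $g_M(1/(2s))\le1/4$ whenever
\[
 17\le M\le20\quad\text{and}\quad
 20\le s\le\frac13\Bigl\lfloor\frac{(M-1)^2}4\Bigr\rfloor,
\]
and also whenever $M=20$ and $35/2\le s<20$.
\end{lemma}

\begin{proof}
Take $u=1$ and $p=4s$. We must find an $s$-chain. We may assume that the mean
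step $\mu$ lies in $[0,2s]$, so that the steps are
$\mu-(M-2),\ldots,\mu+(M-2)$, with difference $2$. Put $r=4$ if $s\ge20$, and
$r=5$ otherwise.

\smallskip
\emph{Case 1: $\mu\le s+M-2r$.}
It suffices to find consecutive steps, each at most $s$, with sum at least $3s$.
The corresponding terms, followed by the first of them plus $4s$, then form an
$s$-chain. If the last step is at most $s$, take the last $\lfloor M/2\rfloor$
steps. Their sum is at least
\[
 (M-2)+(M-4)+\cdots=\lfloor(M-1)^2/4\rfloor\ge3s.
\]
Otherwise, since the first step is at most $s-2r+2$, exactly $r$ steps lie in
$(s-2r,s]$. Their sum exceeds $rs-r(r+1)\ge3s$.

\smallskip
\emph{Case 2: $\mu>s+M-2r$.}
Reverse the sequence, so that its mean step is $4s-\mu$. Write
$2s-\mu=M-1-2i+\sigma$ with $i\in\Z$ and $-1\le\sigma<1$. Up to translation, the
terms are then $k^2+(2s+\sigma)k$ for $-i\le k\le M-1-i$. Modulo $4s$ they are
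\[
 X_k=\begin{cases}k^2+\sigma k,&k\text{ even},\\
 2s+k^2+\sigma k,&k\text{ odd}.\end{cases}
\]
The bounds on $\mu$ give $2M-2-2r-s<2i\le M-1$. Consequently:
\begin{itemize}
\item the window contains $-1,0,\ldots,8$;
\item it contains $-6$ or $11$;
\item if $s<20$, it contains $-5,\ldots,10$.
\end{itemize}
Start with the list $X_0,X_2,X_4,X_6,X_1,X_3,X_5,4s$. Its increments are
\[
 4+2\sigma,\quad12+2\sigma,\quad20+2\sigma,\quad2s-35-5\sigma,\quad
 8+2\sigma,\quad16+2\sigma,\quad2s-25-5\sigma.
\]
Since $35/2\le s\le30$, only the third, sixth, and seventh can exceed $s$. We
repair each of these by inserting further terms.

\emph{From $X_4$ to $X_6$.} Suppose that $20+2\sigma>s$, so $s<22$. If $10$ is not
in the window, then $-6$ is, and $s\ge20$, so $\sigma>0$. Inserting $X_{-6}$ gives
the increments $20-10\sigma$ and $12\sigma$. If $10$ is in the window and
$6\sigma\le5s-84$, insert $X_{10}-4s$. The increments are
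\[
 84-4s+6\sigma\le s\qquad\text{and}\qquad4s-64-4\sigma<2s-24<s.
\]
If $6\sigma>5s-84$, then $5\sigma>s-15$, because $s\ge35/2$. Inserting $X_{-1}$
gives the increments $2s-15-5\sigma<s$ and $35-2s+7\sigma\le7$.

\emph{From $X_3$ to $X_5$.} If $16+2\sigma>s$, then $s<18$ and $\sigma>0$.
Inserting $X_{-5}$ gives the increments $16-8\sigma$ and $10\sigma$.

\emph{From $X_5$ to $4s$.} Suppose that $2s-25-5\sigma>s$, so that $5\sigma<s-25$
and $s>20$. Inserting $X_7$ gives the increments $24+2\sigma$ and
$2s-49-7\sigma<s$. This suffices unless $24+2\sigma>s$, in which case $s<70/3$
and $\sigma<0$. If $-5$ is in the window, insert $X_{-5}$ instead of $X_7$. The
increments are $-10\sigma$ and $2s-25+5\sigma<s$. Otherwise $11$ is in the
window, and we insert $X_{11}-4s$ before $X_7$. The two new increments are
\[
 96-4s+6\sigma<16\qquad\text{and}\qquad4s-72-4\sigma<2s-24<s.
\]
In every case we obtain an $s$-chain, and Lemma~\ref{lem:chain} applies.
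\end{proof}

At some individual coefficients the gaps are smaller. The following bounds are
proved in Subsection~\ref{sec:chains}.

\begin{lemma}\label{lem:points}
In each column below, $g_M(y)\le w$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
 M&17&18&20&20&20&20\\
 y&1/42&1/31&1/38&2/115&31/60&23/72\\
 w&5/21&7/31&4/19&5/23&9/40&2/9\\ \hline
 \frac12-2w&1/42&3/62&3/38&3/46&1/20&1/18
\end{array}
\]
\end{lemma}

\section{Proof of the main results}\label{sec:results}

For $y=1/(2s)$ and $w=1/4$, condition \eqref{eq:match} says that
\begin{equation}\label{eq:js}
 b=js\qquad\text{for some positive integer }j\equiv a\pmod2.
\end{equation}
For $w<1/4$, condition \eqref{eq:match} holds for every $b$ once
$a(\frac12-2w)\ge\frac12$.

\subsection{The 17-, 18-, and 19-term bounds}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
The first two columns of Lemma~\ref{lem:points}, with
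Lemma~\ref{lem:criterion}, settle the cases $a\ge21$ and $a\ge11$.

For $M=17,18,19$, Lemma~\ref{lem:range} allows any $s\in[20,S]$, where
$S=64/3,\,24,\,27$, respectively. By \eqref{eq:js}, the conclusion holds if
$b\in[20j,Sj]$ for some $j\equiv a\pmod2$. The intervals for $j$ and $j+2$ meet
when $j\ge40/(S-20)$, that is, when $j\ge30,10,6$, respectively. For either
parity of $a$, they therefore cover all $b\ge620$, $b\ge220$, and $b\ge140$,
respectively.
\end{proof}

\subsection{The 20-term bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The column $y=1/38$ of Lemma~\ref{lem:points} handles irrational $\alpha^2$, and
also $\alpha^2=a/b$ with $a\ge7$. So assume that $\alpha^2=a/b$ in lowest terms
with $a\le6$.

For $M=20$, Lemma~\ref{lem:range} allows any $s\in[35/2,30]$. By \eqref{eq:js},
the conclusion holds if $b\in[35j/2,30j]$ for some $j\equiv a\pmod 2$. This leaves
\[
\begin{array}{ll}
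 1\le b\le17\ \text{ or }\ 31\le b\le52,&\text{if $a$ is odd},\\
 1\le b\le33\ \text{ or }\ 61\le b\le69,&\text{if $a$ is even}.
\end{array}
\]
Under each $y$, the table below lists values of $b$ for which \eqref{eq:match}
holds, with $w$ taken from Lemma~\ref{lem:points}. Only values coprime to $a$
matter.
\begin{center}\small
\begin{tabular}{clllll}
\toprule
$a$&$y=1/38$&$y=1/31$&$y=2/115$&$y=31/60$&$y=23/72$\\
\midrule
1&16, 17&14, 15, 45--48&31, 32&1, 3&8, 11, 33, 36, 39\\
2&1--5, 33&29, 31, 61--65&7&25, 27&19, 69\\
3&10--17, 49--52&43--47&31--40&1, 5, 7&2, 8\\
4&1--11, 27--33, 65--69&25, 61, 63&13, 15&19--23&\\
5&4--17, 31--34, 42--52&&36--41&1, 3&2\\
6&1--17, 23--33, 61--69&&&19&\\
\bottomrule
\end{tabular}
\end{center}
The coprime pairs still remaining are exactly those with $a/b\in\mathcal E$.
The last assertion follows from $\mathcal E\subset[1/52,3/4]$.
\end{proof}

\subsection{Optimality of 22 for arc colorings}

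The following lower bound is proved in Subsection~\ref{sec:empty}.

\begin{lemma}\label{lem:lower}
For every real $y$, we have $g_{21}(y)>\frac12\|4y\|$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let the red arc have length $w$, and put $y=\theta/2$. By \eqref{eq:quadratic}
and the remark following it, any three residues modulo $1$ with second
difference $4y$ are the values of $\theta|z|^2$ on some copy of $\ell_3$. If
$w>\frac12\|4y\|$, the arc contains points $t,t'$ with $2(t-t')\equiv4y$. The
triple $t,t',t$ then gives a red copy of $\ell_3$.

Otherwise $w<g_{21}(y)$, by Lemma~\ref{lem:lower}. We can then choose $\beta$ and
$\gamma$ so that $\frac12yk^2+\beta k+\gamma$ misses the red arc for $0\le k<21$.
By \eqref{eq:quadratic} with $\rho=1/2$, these are the values on a blue copy of
$\frac12\ell_{21}$.
\end{proof}

We do not know whether other colorings can do better. In particular, it remains
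open whether $\En\to(\ell_3,\frac12\ell_{21})$ for large $n$. If so, the constant
in \eqref{eq:22} is optimal without restriction.

\subsection{The bound for non-spherical sets}

As in~\cite{CF}, we begin with the linear relation of \cite[Lemma~14]{EGMRSS},
impose simultaneous conditions on several multiples of $|z|^2$, and estimate
Weyl sums. The uniformity comes from averaging over a dilation parameter, and
from a test function whose Fourier coefficients are nonnegative. Write
$e(t)=e^{2\pi it}$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By rescaling $X$ we may assume that $\alpha=1$. Put
\[
 k=d+2,\qquad L=4k^4,\qquad\delta=(2k)^{-2k},
\]
so that $m=\delta^{-3}$ and $\delta\le6^{-6}$.

Choose an affine basis $p_1,\ldots,p_r\in X$ of the affine hull of $X$, and a
point $p_0\in X$ off the circumsphere of this basis. Then $r+1\le k$. Write
$p_0=\sum_{i\ge1}c_ip_i$ with $\sum_{i\ge1}c_i=1$, and put $c_0=-1$. Every
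congruent copy $z_0,\ldots,z_r$ of these points satisfies $\sum c_iz_i=0$. Since
also $\sum c_i=0$, the number
\begin{equation}\label{eq:invariant}
 t=\sum_{i=0}^rc_i|z_i|^2
\end{equation}
is unchanged by translations and linear isometries, so it is the same for all
copies. Placing the circumcenter at the origin shows that $t\ne0$.

Consider the finite trigonometric sum
\[
 P(v)=\prod_{i=0}^r\cos^{2L}(\pi c_iv)=\sum_\xi a_\xi\,e(\xi v).
\]
The coefficients $a_\xi$ are nonnegative and have sum $1$. Whatever linear
relations the $c_i$ satisfy, we have
\[
 a_0\ge\Bigl(4^{-L}\binom{2L}{L}\Bigr)^{k}\ge(2\sqrt L)^{-k}=\delta.
\]
If $\|c_iv\|\ge1/(4k)$ for some $i$, then the inequalities
$\cos u\le e^{-u^2/2}$ on $[0,\pi/2]$ and $\log2k\le k$ give
\begin{equation}\label{eq:small}
 P(v)\le\cos^{2L}\frac{\pi}{4k}\le e^{-\pi^2k^2/4}\le\frac\delta2.
\end{equation}

Next, let $W(u)=\sup_\beta\bigl|m^{-1}\sum_{0\le j<m}e(uj^2+\beta j)\bigr|$. This
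is a continuous function of period $1$. Expanding the square and summing
geometric series gives
\[
 W(u)^2\le\frac1m+\frac2{m^2}\sum_{h=1}^{m-1}
 \min\Bigl(m,\frac1{2\|2hu\|}\Bigr).
\]
Each minimum has integral $1+\log m$ over $[0,1]$. Therefore
\[
 \int_0^1W(u)^2\,du\le\frac{3+2\log m}m<\frac{\delta^2}{16},
 \qquad\text{and so}\qquad\int_0^1W(u)\,du<\frac\delta4.
\]
It follows that $\Phi(\theta)=\sum_{\xi\ne0}a_\xi W(\xi\theta)$ has mean value
less than $\delta/4$ on $(0,\infty)$. The set of $\theta>0$ with
$\|t\theta\|\ge1/4$ has density $1/2$. Hence it contains a point $\theta$ with
$\Phi(\theta)<\delta/2$.

Color $z\in\En$ red if $\bigl\|c_i\theta|z|^2\bigr\|<1/(4k)$ for all $i$, and
blue otherwise. By \eqref{eq:invariant}, a red copy of $X$ would force
$\|t\theta\|<1/4$, so there is none. If $z_0,\ldots,z_{m-1}$ is a copy of
$\ell_m$, then \eqref{eq:quadratic} gives
\[
 \frac1m\sum_{0\le j<m}P(\theta|z_j|^2)\ge a_0-\Phi(\theta)>\frac\delta2.
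\]
By \eqref{eq:small}, some $z_j$ is red.
\end{proof}

\section{Verification of the finite computations}\label{sec:verification}

Every inequality in this section is affine in a single parameter, so it needs to
be checked only at the two ends of an interval.

\subsection{The 17-, 18-, and 20-term verification}\label{sec:chains}

\begin{proof}[Proof of Lemma~\ref{lem:points}]
Write $y=2u/p$ and $w=s/p$, with $(u,p,M,s)$ as in Table~\ref{tab:chains}. On the
window $j\le k<j+M$, the sequence $uk^2+\sigma k$ has mean step
$u(2j+M-1)+\sigma$. As $j$ runs over the integers with
\begin{equation}\label{eq:windows}
 0\le2j+M-1\le p/2,
\end{equation}
the numbers $\pm u(2j+M-1)$ come within distance $1$ of every point of $\R/p\Z$.
Indeed, for even $p$ they are all the residues of one parity, since
$\gcd(u,p)=1$. For $p=115$ they are $\pm1,\pm3,\ldots,\pm57$. It therefore
suffices to give an $s$-chain for each $j$ satisfying \eqref{eq:windows} and
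each $\sigma\in[-1,1]$.

Table~\ref{tab:chains} does this. An entry $c_k$ stands for $c+\sigma k$, where
$c\equiv uk^2\pmod p$. Each list is completed by its first entry plus $p$. A row
marked $*$ is used as printed for $\sigma\ge0$, and with all indices negated for
$\sigma\le0$. In each row the indices lie in the stated windows, and consecutive
entries $c_k,c'_{k'}$ satisfy $c'-c+\sigma(k'-k)\le s$ on the stated range of
$\sigma$. For $-1\le\sigma\le1$ this is just the inequality $c'-c+|k'-k|\le s$.
Lemma~\ref{lem:chain} completes the proof.
\end{proof}

{\small
\begin{longtable}{cccl}
\caption{Chains for Lemma~\ref{lem:points}.}\label{tab:chains}\\
\toprule
$(u,p,M,s)$&$j$&$\sigma$&Chain\\
\midrule
\endfirsthead
\toprule
$(u,p,M,s)$&$j$&$\sigma$&Chain\\
\midrule
\endhead
$(1,84,17,20)$&$-8$&$*$&$0_0,16_4,25_5,36_6,49_7,64_8$\\
&$[-7,3]$&all&$9_3,25_5,36_6,49_7,64_8,81_9$\\
&$[4,7]$&all&$1_{13},16_{10},28_{14},37_{11},49_7,64_8,81_9$\\
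&$[8,10]$&$\ge0$&$1_{13},16_{10},28_{14},37_{17},57_{15},72_{18}$\\
&$[8,10]$&$\le0$&$1_{13},16_{10},28_{14},37_{11},57_{15},72_{18}$\\
&$[11,13]$&$\ge0$&$4_{16},4_{26},21_{21},37_{17},57_{15},72_{18}$\\
&$[11,13]$&$\le0$&$4_{26},4_{16},21_{21},37_{25},57_{27},72_{24}$\\
\midrule
$(1,62,18,14)$&$[-8,-7]$&$*$&$0_0,9_3,16_4,25_5,36_6,49_7$\\
&$[-6,3]$&all&$2_8,9_3,16_4,25_5,36_6,49_7,59_{11}$\\
&$[4,5]$&all&$2_8,10_{14},19_9,25_5,36_6,49_7,59_{11}$\\
&$6$&$\ge1/2$&$2_8,10_{14},20_{12},36_6,49_7,59_{11}$\\
&$6$&$\le1/2$&$2_8,10_{14},20_{12},28_{20},33_{23},39_{15},45_{13},49_7,59_{11}$\\
&$7$&all&$2_8,10_{14},20_{12},18_{24},28_{20},33_{23},39_{15},45_{13},49_7,59_{11}$\\
\midrule
$(1,76,20,16)$&$[-9,-8]$&$*$&$0_0,9_3,16_4,25_5,36_6,49_7,64_8$\\
&$[-7,3]$&all&$5_9,9_3,16_4,25_5,36_6,49_7,64_8,68_{12}$\\
&$[4,6]$&all&$5_9,17_{13},24_{10},36_6,49_7,64_8,73_{15}$\\
&$[7,9]$&$\ge0$&$5_9,17_{13},28_{16},44_{14},44_{24},57_{19},73_{15}$\\
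&$[7,9]$&$\le0$&$5_9,17_{13},28_{16},44_{24},44_{14},57_{19},61_{17},73_{15}$\\
\midrule
$(1,115,20,25)$&$[-9,0]$&all&$0_0,16_4,36_6,49_7,64_8,81_9,100_{10}$\\
&$[1,7]$&all&$6_{11},29_{12},49_7,64_8,81_9,100_{10}$\\
&$[8,14]$&all&$1_{24},24_{22},39_{27},55_{20},69_{23},81_{14},96_{21}$\\
&$[15,19]$&$\le0$&$1_{24},24_{22},39_{27},55_{20},69_{23},94_{28},101_{26}$\\
&$[15,18]$&$\ge0$&$1_{24},24_{22},39_{27},55_{20},69_{23},94_{18},101_{26}$\\
&$19$&$\ge0$&$1_{24},24_{22},39_{27},55_{20},69_{23},75_{35},94_{28},101_{26}$\\
\midrule
$(31,120,20,27)$&$[-9,2]$&all&$4_2,16_4,36_6,55_5,79_7,100_{10},111_9$\\
&$[3,5]$&all&$4_{22},16_{16},24_{12},36_6,55_5,79_7,100_{10},111_{21}$\\
&$[6,16]$&all&$4_{22},16_{16},31_{19},40_{20},55_{25},79_{23},96_{24},111_{21}$\\
&$[17,20]$&$\le0$&$4_{22},31_{29},39_{27},55_{25},79_{23},96_{24},111_{21}$\\
&$[17,19]$&$\ge0$&$4_{22},31_{19},40_{20},55_{25},79_{23},96_{24},111_{21}$\\
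&$20$&$\ge0$&$4_{38},31_{31},39_{33},55_{35},79_{37},96_{36},111_{39}$\\
\midrule
$(23,144,20,32)$&$-9$&$*$&$0_0,23_1,32_8,63_3,80_4,108_6,119_7$\\
&$[-8,1]$&all&$23_1,32_8,47_{11},63_3,80_4,108_6,119_7,143_5$\\
&$[2,3]$&all&$0_{12},23_{17},47_{11},63_3,80_4,108_6,119_7$\\
&$[4,5]$&all&$0_{12},23_{17},44_{14},63_{21},71_{23},95_{19},108_{18},128_{16}$\\
&$[6,17]$&all&$0_{24},23_{17},44_{22},71_{23},95_{19},119_{25}$\\
&$[18,26]$&$\ge0$&$0_{36},32_{28},47_{29},71_{31},92_{34},108_{30},135_{33}$\\
&$[18,24]$&$\le0$&$0_{24},32_{28},47_{29},71_{31},92_{34},108_{30},135_{33}$\\
&$[25,26]$&$\le0$&$0_{36},32_{44},47_{43},71_{41},92_{38},108_{42},135_{39}$\\
\bottomrule
\end{longtable}}

\subsection{The 21-term verification}\label{sec:empty}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We may assume that $0\le y\le1/2$. Put $w(y)=\frac12\|4y\|$ and
\[
 X_k=\tfrac12yk^2+\beta k\qquad(-10\le k\le10).
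\]
For $\beta=0$ there are at most $11$ distinct points, so $g_{21}(y)\ge1/11$.
This settles all $y$ with $w(y)\le0.09$. It remains to treat
$[0.045,0.205]\cup[0.295,0.455]$.

Table~\ref{tab:empty} divides this set into closed intervals, on each of which
$w(y)$ is affine. In each block, the first interval begins at the value shown in
the heading. Each row gives the right endpoint of the next interval, a value of
$\beta$, and a pair $(h,\varepsilon)$ with $\varepsilon=\pm1$. All decimals are
exact. For each row and each $|k|\le10$, there is an integer $n_k$ such that
\begin{equation}\label{eq:empty}
 n_k+w(y)<\varepsilon(X_k-X_h)\le n_k+1
\end{equation}
at both endpoints of the interval, and hence throughout it. Thus the gap on one
side of $X_h$ is longer than $w(y)$.

For $\beta\in\{0,\frac12,\frac y2\}$, symmetry reduces the check to $0\le k\le10$.
For example, in the first row $X_k-X_5$ is $y$ times
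\[
 -12.5,\ -12,\ -10.5,\ -8,\ -4.5,\ 0,\ 5.5,\ 12,\ 19.5,\ 28,\ 37.5.
\]
Here \eqref{eq:empty} holds at $y=0.045$ and at $y=0.05$, with $n_k=-1$ for
$k\le5$, $n_k=0$ for $6\le k\le8$, and $n_k=1$ for $k=9,10$.
\end{proof}

\begin{table}[ht]
\centering\small
\caption{Long gaps for Lemma~\ref{lem:lower}.}\label{tab:empty}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{ccc@{\qquad}ccc@{\qquad}ccc@{\qquad}ccc}
\toprule
\multicolumn{3}{c}{From $0.045$}&\multicolumn{3}{c}{From $0.125$}&
\multicolumn{3}{c}{From $0.295$}&\multicolumn{3}{c}{From $0.375$}\\
\multicolumn{3}{c}{$w=2y$}&\multicolumn{3}{c}{$w=\frac12-2y$}&
\multicolumn{3}{c}{$w=2y-\frac12$}&\multicolumn{3}{c}{$w=1-2y$}\\[2pt]
to&$\beta$&$h,\varepsilon$&to&$\beta$&$h,\varepsilon$&
to&$\beta$&$h,\varepsilon$&to&$\beta$&$h,\varepsilon$\\
\midrule
0.05&0&$5,+$&0.13&0&$0,-$&0.3&$y/2$&$0,+$&0.389&1/2&$1,-$\\
0.06&$y/2$&$5,-$&0.136&$y/2$&$7,-$&0.31&$y/2$&$1,-$&0.4&0&$1,+$\\
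0.073&1/2&$3,-$&1/7&1/2&$1,+$&0.322&0&$3,-$&0.411&$y/2$&$0,-$\\
0.078&$y/2$&$0,-$&0.149&1/2&$0,-$&1/3&$y/2$&$1,+$&0.413&0.02&$6,+$\\
0.0855&1/2&$6,-$&2/13&$y/2$&$4,+$&0.341&$y/2$&$0,-$&0.425&0&$6,+$\\
1/11&$y/2$&$3,+$&0.16&0&$3,-$&0.349&$y/2$&$7,+$&0.435&0&$0,+$\\
0.095&$y/2$&$4,-$&1/6&1/2&$1,+$&0.3505&0.435&$-7,-$&0.445&1/2&$1,-$\\
0.1&0&$3,+$&0.176&1/2&$0,-$&0.357&1/2&$6,+$&0.455&0&$2,-$\\
0.107&0&$4,-$&2/11&$y/2$&$1,+$&4/11&0&$1,+$&&&\\
1/9&1/2&$1,+$&0.19&0&$3,-$&0.369&$y/2$&$0,-$&&&\\
0.1175&$y/2$&$5,+$&0.2&$y/2$&$1,+$&0.375&0&$1,+$&&&\\
0.118&0.36&$5,-$&0.205&$y/2$&$2,-$&&&&&&\\
0.125&0&$2,+$&&&&&&&&&\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
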